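\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remas}[theo]{Remarks}

\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\G{{\bf G}_m}
\def\Tate{{\bf T}}
\def\OO{{\mathcal O}}
\def\aff{_{\rm aff}}
\def\ant{_{\rm ant}}
\def\pit{\pi_1^{\rm t}}
\def\pih{\pi_1^{\rm h}}

\title{Tame and wild \'etale covers of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Lang and Serre \cite{ls} proved that the connected \'etale covers of an abelian variety are all isogenies, whatever their degree. For an arbitrary connected algebraic group $G$ over an algebraically closed field $k$ of characteristic $p\geq 0$, Brion and Szamuely reached the same conclusion for Galois covers of degree prime to $p$. Their main result (\cite{bs}, Theorem 1.2) concerns a homogeneous space $X=G/H$ with $H$ connected. It says that every Galois cover of $X$ of degree prime to $p$ is homogeneous under a group isogenous to $G$, and it bounds the number of generators of the prime-to-$p$ fundamental group $\pi_1^{(p')}(X)$.

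Here we allow any $H$, and we find exactly those $X$ for which the restriction on the degree can be removed. For all other $X$ we weaken it to tameness.

We first fix terminology. Algebraic groups and their subgroups are smooth, and a {\em cover} is a finite \'etale surjection; Galois covers are connected. Nothing is lost by taking $H$ smooth, since for a subgroup scheme $H$ the purely inseparable map $G/H_{\rm red}\to G/H$ affects neither covers, nor their tameness, nor the existence of nonconstant regular functions. An {\em \'etale isogeny} is a homomorphism $\tilde G\to G$ of connected groups which is a cover. Its kernel is central, and we always write $\tilde H$ for the preimage of $H$. A cover of $X$ is {\em homogeneous} if it has the form
$$
\tilde G/H_1\to \tilde G/\tilde H=X,\qquad \tilde H^0\subset H_1\subset \tilde H .
$$
A cover of a variety is {\em tame} if its pullback to every smooth curve is tamely ramified at infinity \cite{ks}. Tame covers are classified by a quotient $\pit$ of $\pi_1$, and they include the Galois covers of degree prime to $p$.

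\begin{theo}\label{main} Let $X$ be a homogeneous space under a connected algebraic group $G$.
\begin{enumerate}
\item[a)] Every connected tame cover of $X$ is homogeneous.
\item[b)] For $p>0$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\OO(X)=k$.
\item[(ii)] Every connected cover of $X$ is homogeneous.
\item[(iii)] The group $\pi_1(X)$ is topologically finitely generated.
\item[(iv)] The group $\pi_1(X)$ has an open commutative subgroup.
\end{enumerate}
\end{enumerate}
\end{theo}

Condition (i) is much weaker than completeness. It holds for the extension of an abelian variety by $\G$ given by a point of infinite order of the dual variety (see \cite{aa}). For linear $G$ it says that $H$ is epimorphic in the sense of Bien and Borel \cite{bb}. It does not force all covers to be tame (Remarks \ref{examples}), so part $b)$ is not a consequence of part $a)$.

The second theorem describes the fundamental groups, and needs more notation. Let $G\aff$ be the largest connected affine subgroup of $G$ and $R_u(G)$ its unipotent radical. Let $G\ant$ be the largest subgroup having only constant regular functions. Then $A=G/G\aff$ is an abelian variety, $G/G\ant$ is affine, $G\ant$ is central and $G=G\aff G\ant$ (see \cite{aa}). An element of $G$ is called {\em unipotent} if it is a unipotent element of $G\aff$.

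Let $\bar H$ be the image of $H$ in $\bar G=G/R_u(G)$. Choose maximal tori $T_H\subset T$ of $\bar H$ and $\bar G$, and consider the semi-abelian varieties
$$
S_H=T_H\bar H\ant\subset S=T\bar G\ant .
$$
For a semi-abelian variety $B$, let $\Tate(B)=\varprojlim B(k)[n]$ be its full Tate module. Each coroot $\G\to T$ of the reductive group $\bar G\aff$ induces a map $\Tate(\G)\to\Tate(S/S_H)$. We set
$$
\Lambda=\Tate(S/S_H)/(\mbox{sum of the images of these maps}).
$$
This group has no $p$-torsion, and it is a quotient of
$$
\Tate(S/S_H)\cong \Z_{(p')}^{\,2(g-g_H)+r-r_H}\times \Z_p^{\,s-s_H}.
$$
Here $\Z_{(p')}=\prod_{\ell\neq p}\Z_\ell$, the integers $g$ and $s$ are the dimension and the $p$-rank of $A$, and $r$ is the rank of $G\aff$. The integers $g_H,s_H,r_H$ are attached to $H^0$ in the same way, and the last factor is omitted when $p=0$. Finally, put $\Phi=\pi_0(\bar H)$, and let $\Phi_u\subset\Phi$ be the normal subgroup generated by the classes of the unipotent elements of $\bar G$ that lie in $\bar H$.

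\begin{theo}\label{groups} Let $X=G/H$, with $G$ connected and $H$ arbitrary.
\begin{enumerate}
\item[a)] There is an exact sequence
$$
H_2(\Phi_u,\Z)\to\Lambda\to\pit(X)\to\Phi/\Phi_u\to 1
$$
in which $\Lambda$ has central image. In particular, $\pit(X)\cong\Lambda$ when $H$ is connected.
\item[b)] If $p>0$ and $\OO(X)=k$, there is a central extension
$$
1\to\Lambda\times P\to\pi_1(X)\to\pi_0(H)\to 1,
$$
where $P$ is a finite commutative $p$-group, trivial if $R_u(G)=1$.
\end{enumerate}
\end{theo}

For connected $H$ the prime-to-$p$ part of $a)$, which contains the bound of \cite{bs}, is due to Demarche and Szamuely (\cite{ds}, Theorem 1.2 and Proposition 1.4). Borovoi and Demarche \cite{bd} computed $\pi_1^{(p')}(X)$ when $G$ is linear with trivial Picard group and the common kernel of the characters of $H$ is connected. The homogeneity of prime-to-$p$ covers for disconnected $H$ is also attributed to them in \cite{bs}. For linear $G$, statement $a)$ shows that $\pit(X)=\pi_1^{(p')}(X)$ and describes this group for all $H$. Neither the term $H_2(\Phi_u,\Z)$ nor the factor $P$ can be left out (Remarks \ref{examples}).

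When $X$ does have nonconstant functions, the failure of finite generation comes entirely from a quasi-affine quotient.

\begin{theo}\label{structure} Assume $p>0$. There is a unique subgroup $H'\supset H$ of $G$ such that $X'=G/H'$ is quasi-affine and $F=H'/H$ satisfies $\OO(F)=k$. The sequence
$$
\pi_1(F)\to\pi_1(X)\to\pi_1(X')\to 1
$$
is exact, and the image of $\pi_1(F)$ is the largest topologically finitely generated closed normal subgroup of $\pi_1(X)$. If $X'$ is affine, the first map is injective.
\end{theo}

The group $\pi_1(F)$ is described by Theorem \ref{groups} $b)$. We do not determine $\pi_1(X')$; that problem includes the case of the affine line. For $X=G$ we obtain the following.

\begin{cor}\label{centre} Assume $p>0$. The centre of $\pi_1(G)$ is $\Tate(G\ant)$, and the quotient by the centre is $\pi_1(G/G\ant)$. All connected covers of $G$ are isogenies if and only if $G=G\ant$.
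\end{cor}

As in \cite{ls} and \cite{bs}, the group law is lifted to a cover by means of a product formula. The one needed for wild covers is the main new ingredient of the paper, and it involves no group action.

\begin{theo}\label{kunneth} Let $V$ and $Z$ be normal varieties over $k$, where $p>0$. The natural map
$$
\pi_1(V\times Z)\to\pi_1(V)\times\pi_1(Z)
$$
is an isomorphism if and only if $\OO(V)=k$ or $\OO(Z)=k$.
\end{theo}

Grothendieck proved the formula when one factor is proper (\cite{sga1}, Exp.~X, Cor.~1.7). Without properness it is known for $\pi_1^{(p')}$ (Orgogozo \cite{org}) and for $\pit$ (de Jong \cite{jlr}, Theorem A.1, for smooth varieties, and Cheng \cite{cheng} in general).

Theorem \ref{kunneth} is proved in Section \ref{secprod}, the homogeneity of covers in Section \ref{sechom}, and Theorem \ref{groups} in Section \ref{secgroups}. The remaining statements are proved in Section \ref{secqa}.

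\section{Products}\label{secprod}

This section is devoted to Theorem \ref{kunneth}. We derive it from the proposition below, where $\Gamma$ is a finite group. Its tame case follows from the results of de Jong and Cheng, but our argument gives both cases at once.

\begin{prop}\label{rigid} Let $V$ and $Z$ be normal varieties with $k$-points $v_0$ and $z_0$. Let $Y\to V\times Z$ be a $\Gamma$-torsor which is trivial over $V\times\{z_0\}$ and over $\{v_0\}\times Z$. If $\OO(V)=k$, or if $Y$ is tame, then $Y$ is trivial.
\end{prop}

We shall often use that the condition $\OO(V)=k$ passes to connected covers of $V$. Indeed, the characteristic polynomial of a function on the cover has coefficients in $\OO(V)$. In the opposite situation there are many Artin--Schreier covers.

\begin{lem}\label{as} Assume $p>0$, and let $w$ be a nonconstant regular function on a variety $V$. The homomorphism $k\to H^1(V,\Z/p\Z)$ sending $c$ to the class of the torsor $y^p-y=cw$ has finite kernel.
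\end{lem}

\begin{proof} The corresponding map to $H^1(k(w),\Z/p\Z)$ is injective, because $cw$ has a simple pole for $c\neq 0$. The algebraic closure of $k(w)$ in $k(V)$ is finite over $k(w)$, so only finitely many classes become trivial over $k(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kunneth}, granting Proposition \ref{rigid}] The map is always surjective. Suppose $\OO(V)=k$, and let $Y$ be a Galois cover of $V\times Z$. Choose connected covers $V_1\to V$ and $Z_1\to Z$ that split the restrictions of $Y$ to $V\times\{z_0\}$ and $\{v_0\}\times Z$. By the proposition, $Y$ splits over $V_1\times Z_1$. This proves injectivity.

Conversely, if the map is an isomorphism, then the restriction to $V\times\{z\}$ of a class in $H^1(V\times Z,\Z/p\Z)$ does not depend on $z$. If $w\in\OO(V)$ and $w'\in\OO(Z)$ were both nonconstant, the torsor $y^p-y=ww'$ would contradict this, by Lemma \ref{as}.
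\end{proof}

The proof of the proposition rests on a scalar attached to a branch point. Let $C$ be a smooth connected $k$-curve with smooth completion $\bar C$. For each $x\in\bar C\setminus C$ fix a local parameter $t\in k(C)$ at $x$. Let $K\supset k$ be a field, $Y\to C_K$ a $\Gamma$-torsor, and $\bar Y$ the smooth completion of $Y_{\bar K}$. At a point of $\bar Y$ above $x$ with local parameter $\tau$, write
$$
t=a\tau^e+\cdots,\qquad dt=(b\tau^{m-1}+\cdots)\,d\tau,\qquad a,b\in\bar K^\times,
$$
where the dots are terms of higher order. Define
$$
h_x=a^m/b^e\in\bar K^\times .
$$
A change of $\tau$ replaces $(a,b)$ by $(\lambda^ea,\lambda^mb)$ for some $\lambda\neq0$, so it preserves $h_x$. As $\Gamma$ permutes the points above $x$ transitively, $e$, $m$ and $h_x$ do not depend on the point either. Hence $h_x$ is fixed by all $K$-automorphisms of $\bar K$, and some positive power of $h_x$ lies in $K$. Extending $K$ does not change $h_x$. If $e$ is invertible in $k$, then $m=e$ and $b=ea$, so that $h_x=e^{-e}\in k^\times$.

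\begin{lem}\label{key} Let $R\supset k$ be a discrete valuation ring with fraction field $K$, and extend its valuation $\nu$ to $\bar K$. Let $Y\to C_R$ be a $\Gamma$-torsor, and form the elements $h_x$ for its generic fibre.
\begin{enumerate}
\item[a)] We have $\nu(h_x)\geq 0$ for all $x\in\bar C\setminus C$.
\item[b)] If $\nu(h_x)=0$ for all $x$ and the geometric special fibre of $Y$ is a trivial torsor, then so is the geometric generic fibre.
\end{enumerate}
\end{lem}

\begin{proof} We may replace $R$ by a discrete valuation ring dominating it. So we assume that $R$ is complete with algebraically closed residue field, that $\bar Y$ and its points above $\bar C\setminus C$ are defined over $K$, and that $\nu(K^\times)=\Z$. Let $W$ be the normalization of $\bar C_R$ in $Y$. It is finite over $\bar C_R$, its generic fibre is smooth, and the preimage of $C_R$ is $Y$.

Let $W'\to W$ be the minimal resolution and $\omega$ the dualizing sheaf of $W'$ over $R$. We use three standard facts (\cite{liu}, \S\S 9.1 and 9.3). Sections of $W'$ over $R$ lie in the smooth locus. The intersection form on the exceptional curves of $W'\to W$ is negative definite. Lastly, every exceptional curve $E$ satisfies $\omega\cdot E=2p_a(E)-2-E^2\geq0$, by minimality.

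Fix $x$. The points of $\bar Y$ above $x$ extend to sections $D_1,\dots,D_n$ of $W'$; put $D=\sum D_i$. Choose a neighbourhood $U$ of $x$ in $C\cup\{x\}$ such that $t$ and $dt$ have neither zeros nor poles on $U\setminus\{x\}$. On the preimage of $U_R$ in $W'$, regard
$$
\theta=(dt)^{\otimes e}/t^m
$$
as a rational section of $\omega(D)^{\otimes e}$. It is a generator above $(U\setminus\{x\})_R$, where the cover is \'etale. At the generic point of $D_i$ we have
\begin{equation}\label{theta}
\theta=(h_x^{-1}+\cdots)(d\tau/\tau)^{\otimes e},
\end{equation}
so it is a generator there too. The divisor of $\theta$ is therefore $-\Delta$, where $\Delta$ is a combination of exceptional curves above $x$. For each such curve $E$,
\begin{equation}\label{ineq}
\Delta\cdot E=-e(\omega\cdot E+D\cdot E)\leq -e\,D\cdot E\leq 0 .
\end{equation}
Write $\Delta=\Delta^+-\Delta^-$, where $\Delta^+$ and $\Delta^-$ are effective and have no common component. Then $0\geq\Delta\cdot\Delta^-\geq-(\Delta^-)^2$, so $\Delta^-=0$ by negative definiteness. Thus $\Delta$ is effective.

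Now take for $\tau$ a local equation of $D_i$ at its closed point. As $W'$ is smooth over $R$ at that point, $d\tau$ generates $\omega$ there. So $\theta=\phi\cdot(d\tau/\tau)^{\otimes e}$ for a rational function $\phi$ whose divisor near $D_i$ is $-\Delta-e\sum_{j\neq i}D_j$. By (\ref{theta}) the restriction of $\phi$ to $D_i$ is $h_x^{-1}$. Hence
\begin{equation}\label{val}
\nu(h_x)=\Delta\cdot D_i+e\sum_{j\neq i}D_j\cdot D_i\geq 0,
\end{equation}
which is $a)$.

Suppose $\nu(h_x)=0$. If some $D_i$ met an exceptional curve $E$, then (\ref{ineq}) would give $\Delta\cdot E<0$. The curve $E$ would then be a component of $\Delta$, contrary to (\ref{val}). On the other hand, every closed point $w\in W$ above $x$ lies on the image of some $D_i$, because the preimage of $x$ in $W$ is purely one-dimensional and finite over $R$. The fibre of $W'\to W$ over $w$ is connected and meets $D_i$, so it is a single point. Therefore $W'\to W$ is an isomorphism near $w$, and $W$ is smooth over $R$ at $w$.

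Under the assumptions of $b)$, it follows that $W$ is smooth and proper over $R$. Its two geometric fibres thus have the same number of connected components. The special one is smooth and contains a trivial $\Gamma$-torsor as a dense open subset, so this number is $|\Gamma|$. Hence $Y_{\bar K}$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}] We may assume $\dim V>0$.\smallskip

\noindent{\em Case I: $Z=C$ is a smooth curve.} Put $K=k(V)$ and consider the torsor $Y_K\to C_K$. We claim that $h_x\in k^\times$ for every $x\in\bar C\setminus C$.

Suppose first that $\OO(V)=k$. Some positive power of $h_x$ is a rational function on $V$. By Lemma \ref{key} $a)$, applied to the local rings of the prime divisors of $V$, this function has no poles. It is regular by normality, hence constant, and it is nonzero by construction.

Suppose next that $Y$ is tame. The smooth curve $\bar Y$, its map to $\bar C$ and its points above $x$ spread out over a variety dominating $V$. So $e$ is also the ramification index above $x$ of the restriction of $Y$ to $\{v\}\times C$ for general $v\in V(k)$. Thus $e$ is invertible in $k$ and $h_x=e^{-e}$. This proves the claim.

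Now apply Lemma \ref{key} $b)$ to a discrete valuation ring of $K$ dominating $\OO_{V,v_0}$. We find that $Y_{\bar K}$ is trivial, so $Y_K$ is the pullback of a torsor over ${\rm Spec}\,K$. Restriction to the point $z_0$ shows that this torsor is trivial. So $Y$ has a rational section, which extends because $V\times C$ is normal.\smallskip

\noindent{\em Case II: $Z$ is arbitrary.} If $Y$ is not trivial, one of its connected components contains two distinct points $y_1,y_2$ above $(v_0,z_0)$. This component is irreducible, so there are a smooth connected curve $C$, a morphism $\gamma:C\to Y$ and points $c_1,c_2\in C$ with $\gamma(c_i)=y_i$ (\cite{mumford}, lemma in \S 6). Let $(\sigma,\zeta):C\to V\times Z$ be the projection of $\gamma$.

By Case I the map ${\rm id}\times\zeta$ lifts to $\epsilon:V\times C\to Y$ with $\epsilon(v_0,c_1)=y_1$. Let $\eta:Z\to Y$ be the section over $\{v_0\}\times Z$ through $y_1$. Uniqueness of lifts gives
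$$
\epsilon(\sigma(c),c)=\gamma(c),\qquad \epsilon(v_0,c)=\eta(\zeta(c))
$$
for all $c\in C$, since both identities hold at $c_1$. Taking $c=c_2$ we get $y_2=y_1$, a contradiction.
\end{proof}

\begin{remas}\rm ${}$

\noindent 1. For the torsor $y^p-y=c/t$ and $\tau=1/y$ one finds $e=p$, $m=2p-1$ and $h_x=-c^{p-1}$ at $t=0$. In this family $h_x$ vanishes precisely where the wild ramification disappears.

\noindent 2. The argument for (\ref{val}) is the usual proof that the different in the adjunction formula on a normal surface is effective (compare \cite{kollar}, \S 4.1). What we use here is that this different is measured by a function on the base.
\end{remas}

\section{Homogeneous covers}\label{sechom}

We next prove Theorem \ref{main} $a)$ and the implication (i) $\Rightarrow$ (ii) of part $b)$, and then decide which homogeneous covers are tame.

For an \'etale isogeny $\tilde G\to G$, the cover $\tilde G/\tilde H^0\to X$ is Galois with group $\pi_0(\tilde H)$. The homogeneous covers are exactly the connected covers dominated by one of these. Galois closures of tame covers are tame, so it suffices to treat Galois covers. The method is that of \cite{ls} and \cite{bs}, with the action map $G\times X\to X$ in place of the group law.

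\begin{prop}\label{homog} Let $f:Y\to X$ be a Galois cover. If $\OO(X)=k$, or if $f$ is tame, then $f$ is homogeneous. In the second case the isogeny $\tilde G\to G$ may be chosen tame.
\end{prop}

\begin{proof} Choose $y_0\in Y$ above the base point of $X$. Let $\tilde G$ be the connected component of $G\times_XY$ containing $\tilde 1=(1,y_0)$, with projections $\pi:\tilde G\to G$ and $\varphi:\tilde G\to Y$. The cover $\pi$ is tame if $f$ is. Consider
$$
\beta:\tilde G\times Y\to X,\qquad (g,y)\mapsto\pi(g)\cdot f(y).
$$
The torsor $\beta^*Y$ has a section over $\{\tilde1\}\times Y$, given by the identity, and one over $\tilde G\times\{y_0\}$, given by $\varphi$. By Proposition \ref{rigid} with $V=Y$ it is trivial. So $\beta$ lifts to $\tilde\beta:\tilde G\times Y\to Y$ with $\tilde\beta(\tilde1,y_0)=y_0$. The formula
$$
gg'=\bigl(\pi(g)\pi(g'),\,\tilde\beta(g,\varphi(g'))\bigr)
$$
defines a morphism $\tilde G\times\tilde G\to G\times_XY$, which lands in $\tilde G$ by connectedness.

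By uniqueness of lifts along $\pi$, this law is associative with unit $\tilde1$. The map $(g,g')\mapsto(g,gg')$ lies over an automorphism of $G\times G$, so it is a morphism between connected covers of the same degree. It is therefore an isomorphism, which provides the inverse. Thus $\tilde G$ is an algebraic group and $\pi$ is an \'etale isogeny. Finally, $\varphi$ sends each coset $g\tilde H^0$ into a finite fibre of $f$, hence to a point. So $\tilde G/\tilde H^0$ dominates $Y$.
\end{proof}

Two \'etale isogenies are dominated by the neutral component of their fibre product. Homogeneous covers are therefore classified by the quotient
$$
\pih(X):=\varprojlim\pi_0(\tilde H)
$$
of $\pi_1(X)$, the limit being taken over all \'etale isogenies. From now on $\mu$ denotes the kernel of $\tilde G\to G$. Since $\mu$ is central, there is a central extension
\begin{equation}\label{ext}
1\to\pih(G/H^0)\to\pih(X)\to\pi_0(H)\to1,
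\end{equation}
in which $\pih(G/H^0)=\varprojlim\mu/(\mu\cap\tilde H^0)$.

Let $H^+$ be the open normal subgroup of $H$ generated by $H^0$ and by the unipotent elements of $G$ that lie in $H$.

\begin{prop}\label{crit} For $H^0\subset H_1\subset H$, the cover $G/H_1\to G/H$ is tame if and only if $H_1$ contains $H^+$.
\end{prop}

\begin{proof} If $p=0$, then $H^+=H^0$ and all covers are tame. Let $p>0$.

Suppose the cover is tame, and let $u\in H$ be unipotent. Then $u$ has finite order and lies in the unipotent radical $U$ of a Borel subgroup of $G\aff$. Being homogeneous under a connected unipotent group, $U/\langle u\rangle$ is an affine space (\cite{ros}, Theorem 5). Tame covers of affine spaces are trivial: for the line this is the Hurwitz formula, and Proposition \ref{rigid} gives the induction step. The pullback of our cover to $U/\langle u\rangle$ has $U/(\langle u\rangle\cap H_1)$ as a connected component. Hence $u\in H_1$.

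Conversely, we show that $G/H^+\to G/H$ is tame. Let $\alpha:G\to A$ be the projection, and let $H_2$ be the open subgroup of $H$ generated by $H^0$ and $H\cap G\aff$. The cover $G/H_2\to G/H$ is the pullback of the cover $A/\alpha(H^0)\to A/\alpha(H)$ of complete varieties, so it is tame. By the Jordan decomposition in $H\cap G\aff$, every element of $H_2/H^+$ is the class of a semisimple element, and so has order prime to $p$. Thus the Galois cover $G/H^+\to G/H_2$ is tame as well, and so is the composite.
\end{proof}

In particular, an \'etale isogeny is tame if and only if $\mu$ contains no nontrivial unipotent element. If $R_u(G)=1$, then $\tilde G\aff$ is reductive and its central elements are semisimple, so every \'etale isogeny is tame. The two propositions also give
\begin{equation}\label{tamelim}
\pit(X)=\varprojlim\tilde H/\tilde H^+,
\end{equation}
where the limit is over the tame isogenies $\tilde G\to G$.

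\section{Fundamental groups}\label{secgroups}

We now come to Theorem \ref{groups}. Recall that a surjective homomorphism of connected groups induces surjections on the subgroups $(\ )\aff$, $(\ )\ant$ and $R_u(\ )$. The first step removes the unipotent radical.

\begin{lem}\label{radical} The natural map $\pit(G/H)\to\pit(\bar G/\bar H)$ is an isomorphism.
\end{lem}

\begin{proof} If $\tilde G\to G$ is a tame isogeny, then $\mu\cap R_u(\tilde G)=1$. So $\tilde G_1=\tilde G/R_u(\tilde G)\to\bar G$ is an \'etale isogeny with kernel $\mu$. Every \'etale isogeny of $\bar G$ is tame, and arises in this way from its pullback to $G$. The group $\tilde H$ maps onto the preimage $\tilde H_1$ of $\bar H$ in $\tilde G_1$, and an element of $\tilde G$ is unipotent if and only if its image in $\tilde G_1$ is. Hence $\tilde H/\tilde H^+\cong\tilde H_1/\tilde H_1^+$, and (\ref{tamelim}) applies.
\end{proof}

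Suppose that $R_u(G)=1$. The central subgroup $G\ant$ then has no nontrivial connected unipotent subgroup, so it is semi-abelian. So are $S=TG\ant$ and its connected subgroup $S_H$. The scheme-theoretic centre of $G\aff$ lies in $T$. It follows that $S\cap G\aff=T$ as schemes, that $S/T=A$, and that $S$ contains every central element of $G$. We also recall that an \'etale isogeny onto a semi-abelian variety $B$ is dominated by multiplication by some integer, so these isogenies correspond to the finite quotients of $\Tate(B)$.

\begin{lem}\label{lambda} If $R_u(G)=1$, then $\pih(G/H^0)\cong\Lambda$.
\end{lem}

\begin{proof} Let $Q\subset\Tate(S)$ be the sum of the images of $\Tate(\G)$ under the coroots. We first show that $\pih(G)=\Tate(S)/Q$.

Given an \'etale isogeny $\tilde G\to G$, let $\tilde T$ be the maximal torus above $T$. The connected group $\tilde T\tilde G\ant$ maps onto $S$ and contains the central subgroup $\mu$, so it is the preimage of $S$. This gives a surjection $\Tate(S)\to\mu$. It kills $Q$, because the coroots of $G\aff$ lift to those of $\tilde G\aff$.

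Conversely, a finite quotient of $\Tate(S)/Q$ defines an \'etale isogeny $S_1\to S$ to which all coroots lift. Let $\rho:G^{\rm sc}\to G\aff$ be the simply connected cover of the derived group. The cocharacter group of its maximal torus $T^{\rm sc}=\rho^{-1}(T)$ is the coroot lattice, so $\rho$ lifts to $\rho_1:T^{\rm sc}\to S_1$. The group $S$ acts on $G^{\rm sc}$ through the adjoint group, and multiplication identifies $G$ with the quotient of $G^{\rm sc}\rtimes S$ by the central subgroup of pairs $(t^{-1},\rho(t))$, $t\in T^{\rm sc}$. Therefore
$$
(G^{\rm sc}\rtimes S_1)/\{(t^{-1},\rho_1(t))\ :\ t\in T^{\rm sc}\}\longrightarrow G
$$
is an \'etale isogeny whose restriction to $S$ is $S_1$. This proves the formula for $\pih(G)$.

For an \'etale isogeny $\tilde G\to G$, let $\Sigma\subset\tilde H^0$ be the neutral component of the preimage of $S_H$. The image of $\Tate(S_H)$ in $\mu$ is $\mu\cap\Sigma$, and we claim that this is $\mu\cap\tilde H^0$. Write $z\in\mu\cap\tilde H^0$ as $z_1z_2$ with $z_1\in(\tilde H^0)\aff$ and $z_2\in\tilde H\ant\subset\tilde G\ant$. Then $z_1$ is central in the reductive group $\tilde G\aff$, hence semisimple. A central semisimple element of a connected linear group lies in all maximal tori, so $z_1$ lies in the maximal torus of $(\tilde H^0)\aff$ above $T_H$. Thus both $z_1$ and $z_2$ lie in $\Sigma$, as claimed.

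Passing to the limit, we get $\pih(G/H^0)=\Tate(S)/(Q+\Tate(S_H))$. Since $S_H(k)$ is divisible, $\Tate(S)/\Tate(S_H)=\Tate(S/S_H)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups} a)] By Lemma \ref{radical} we may assume $R_u(G)=1$, so that all \'etale isogenies are tame. By (\ref{ext}) and Lemma \ref{lambda}, the group $E=\pih(X)$ is a central extension of $\Phi$ by $\Lambda$. This settles the case $p=0$, where $\Phi_u=1$ and $\pit(X)=E$.

Let $p>0$. For each \'etale isogeny, the kernel of $\tilde G\aff\to G\aff$ consists of central semisimple elements. So a unipotent element $u\in H$ has a unique unipotent lift in $\tilde H$, and this lift has the same order as $u$. The lifts define an element of $E$ of $p$-power order. Let $E_u$ be the abstract subgroup generated by all these elements. By (\ref{tamelim}), the group $\pit(X)$ is the quotient of $E$ by the closure of $E_u$.

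The preimage of $\Phi_u$ in $E$ is $E_1=\Lambda E_u$. Its centre has finite index, so $[E_1,E_1]=[E_u,E_u]$ is finite by Schur's theorem. The abelianization $E_1^{\rm ab}$ is then a topologically finitely generated profinite group. The image of $E_u$ in it is generated by elements of $p$-power order, hence is a finite $p$-group. Thus $E_u$ is finite, and in particular closed. We obtain an exact sequence
$$
1\to\Lambda\cap E_u\to\Lambda\to\pit(X)\to\Phi/\Phi_u\to1 .
$$
As $\Lambda$ has no $p$-torsion, the finite group $\Lambda\cap E_u$ has order prime to $p$, and so its image in $E_1^{\rm ab}$ is trivial. Hence $\Lambda\cap E_u=\Lambda\cap[E_1,E_1]$. The five-term homology sequence of the central extension $1\to\Lambda\to E_1\to\Phi_u\to1$ identifies this group with the image of $H_2(\Phi_u,\Z)\to\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups} b)] We have $\pi_1(X)=\pih(X)$ by Proposition \ref{homog}, and $\OO(G/H^0)=k$. In view of (\ref{ext}) we may assume that $H$ is connected. Then $\pi_1(X)$ is commutative. Let $P$ be the kernel of $\pi_1(X)\to\pit(X)=\Lambda$. It is a pro-$p$ group, because Galois covers of degree prime to $p$ are tame. The $p$-part of $\Lambda$ is free over $\Z_p$, so $\pi_1(X)\cong\Lambda\times P$. It remains to prove that $P$ is finite. Its vanishing for $R_u(G)=1$ will then follow from Lemma \ref{lambda}, as $\Lambda$ has no $p$-torsion.

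Put $L=[G,G]H$. The group $G/L$ has only constant functions, so it is semi-abelian because $p>0$ (\cite{aa}, Proposition 2.2). For an \'etale isogeny $\tilde G\to G$, put $\tilde L=[\tilde G,\tilde G]\tilde H^0$. The \'etale isogeny $\tilde G/\tilde L\to G/L$ is tame, with kernel $\mu/(\mu\cap\tilde L)$. Hence the image of $P$ in $\mu/(\mu\cap\tilde H^0)$ lies in $(\mu\cap\tilde L)/(\mu\cap\tilde H^0)$, which is the group of the Galois cover
$$
\tilde L/\tilde H^0\to L/H .
$$

We bound the degree of this cover by lifting commutators, an idea also used in \cite{kam}. For large $n$, the product of $n$ commutators defines a surjective morphism $G^{2n}\to L/H$. Since $\mu$ is central, the commutator map of $\tilde G$ factors through $G\times G$. So our morphism lifts to $\tilde L/\tilde H^0$, and the lift is dominant for dimension reasons. The degree of the cover is therefore at most the degree over $k(L/H)$ of its algebraic closure in $k(G^{2n})$. This bound does not depend on $\tilde G$, so $P$ is finite.
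\end{proof}

\begin{remas}\label{examples}\rm ${}$

\noindent 1. Let $p\geq5$, $G={\rm PGL}_2$ and $H={\rm PSL}_2({\bf F}_p)$. Then $\Lambda=\Z/2\Z$. But $X={\rm SL}_2/{\rm SL}_2({\bf F}_p)$ is isomorphic to ${\rm SL}_2$ by the Lang map, so $\pit(X)=1$. The map $H_2(\Phi_u,\Z)\to\Lambda$ is thus nonzero in this case.

\noindent 2. Let $p>0$, and let $k[\varepsilon]$ be the ring of dual numbers. The connected $k$-group ${\rm GL}_2(k[\varepsilon])$ acts on $\P^3=\P(k[\varepsilon]^2)$. The complement $X_1$ of the line $\P(\varepsilon k[\varepsilon]^2)$ is an orbit with connected stabilizers, and it is simply connected by purity. The central unipotent element $z=1+\varepsilon$ has order $p$ and acts freely on $X_1$. So $X=X_1/\langle z\rangle$ is homogeneous under ${\rm GL}_2(k[\varepsilon])/\langle z\rangle$ with connected stabilizers, and $\OO(X)=k$. Here $\pi_1(X)=P=\Z/p\Z$, while $\pit(X)=1$.
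\end{remas}

\section{Quasi-affine quotients}\label{secqa}

In this last section $p>0$. We prove Theorem \ref{structure}, finish Theorem \ref{main} and deduce Corollary \ref{centre}. One lemma is needed.

\begin{lem}\label{qa} Let $V$ be a normal quasi-affine variety of positive dimension. Then $\pi_1(V)$ is infinite and has no nontrivial topologically finitely generated closed normal subgroup. In particular, its centre is trivial.
\end{lem}

\begin{proof} The group is infinite by Lemma \ref{as}. Let $M$ be a topologically finitely generated closed normal subgroup, and suppose $1\neq\sigma\in M$. Choose a Galois cover $Y\to V$ on which $\sigma$ acts nontrivially. The group $M\cap\pi_1(Y)$ is open in $M$, hence topologically finitely generated. It contains the commutators of $\sigma$ with all elements of $\pi_1(Y)$. So for $\chi\in H^1(Y,\Z/p\Z)$, the class $\sigma^*\chi-\chi$ depends only on the restriction of $\chi$ to $M\cap\pi_1(Y)$. It follows that $\sigma^*-1$ has finite image on $H^1(Y,\Z/p\Z)$.

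Since $Y$ is quasi-affine, there is $u\in\OO(Y)$ with $w=\sigma^*u-u\neq0$. If $w$ is constant, multiply $u$ by a nonconstant function on $V$; so we may assume that $w$ is nonconstant. The image of $\sigma^*-1$ contains the Artin--Schreier class of $cw$ for every $c\in k$. This contradicts Lemma \ref{as}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}] For linear $G$ the subgroup $H'$ is the observable hull of $H$ (see \cite{bb}), and the usual construction works in general. Let $H'$ be minimal among the subgroups containing $H$ with quasi-affine quotient. Suppose that $H'/H$ carries a nonconstant function. This function lies in a finite-dimensional $H'$-submodule of $\OO(H'/H)$, which gives a nonconstant equivariant map from $H'/H$ to a vector space. Let $H''$ be the reduced stabilizer of the image of the base point. Then $H\subset H''\subsetneq H'$, and $H'/H''$ is quasi-affine, being finite over an orbit. The morphism $G/H''\to G/H'$ is quasi-affine, as one sees after the faithfully flat base change $G\to G/H'$. So $G/H''$ is quasi-affine, against minimality. Thus $\OO(F)=k$. Any morphism from $F$ to a quasi-affine variety is then constant, which gives the uniqueness of $H'$.

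For exactness we follow Grothendieck's argument for proper morphisms (\cite{sga1}, Exp.~X, \S 1). The map $q:X\to X'$ is smooth and surjective with connected fibres. So $\pi_1(X)\to\pi_1(X')$ is onto, and it clearly kills the image of $\pi_1(F)$. It remains to show that a connected cover $f:Y\to X$ with a section over $F$ comes from $X'$. Put $Y'={\rm Spec}\,(qf)_*\OO_Y$, a scheme over $X'$.

The pullback of $q$ along $G\to X'$ is the projection $G\times F\to G$. By Theorem \ref{kunneth} there is a connected cover $G_1\to G$ over which $Y$ becomes $G_1\times F_1$ for some cover $F_1\to F$. Each component of $F_1$ has only constant functions, so flat base change gives $Y'\times_{X'}G_1=G_1\times\pi_0(F_1)$. Hence $Y'\to X'$ is a cover, and $Y\to Y'$ is surjective with connected fibres. Now $Y\to X\times_{X'}Y'$ is a morphism of connected covers of $X$. It has degree one over the copy of $F$ singled out by the section, so it is an isomorphism.

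The variety $F$ is homogeneous under the neutral component of $H'$. By Theorem \ref{groups} $b)$, the group $\pi_1(F)$ is topologically finitely generated. By Lemma \ref{qa}, every topologically finitely generated closed normal subgroup of $\pi_1(X)$ has trivial image in $\pi_1(X')$. This gives the characterization of the image of $\pi_1(F)$.

Finally, let $X'$ be affine, and let $N$ be the kernel of $\pi_1(F)\to\pi_1(X)$. The cover $H'^0/H^0$ of $F$ is a component of the restriction of $G/H^0\to X$. So $N$ is also the kernel of $\pi_1(H'^0/H^0)\to\pi_1(G/H^0)$. As $G/H'^0$ is again affine, we may assume $H$ and $H'$ connected. Then $\pi_1(F)$ is commutative, and it is enough to show that every $\chi\in H^1(F,\Z/n\Z)$ vanishes on $N$.

The map $q$ is a product locally for the \'etale topology. Hence $q_*(\Z/n\Z)=\Z/n\Z$, and by Theorem \ref{kunneth} the sheaf $R^1q_*(\Z/n\Z)$ is locally constant with finite stalk $H^1(F,\Z/n\Z)$. So $\chi$ extends to a section of this sheaf over a connected cover $X''$ of $X'$. By the Leray spectral sequence, the obstruction to lifting this section to $H^1(X\times_{X'}X'',\Z/n\Z)$ lies in $H^2(X'',\Z/n\Z)$. Achinger \cite{ach} proved that connected affine schemes of characteristic $p$ are $K(\pi,1)$; in particular, each such class is killed by a finite \'etale cover. After enlarging $X''$, the character $\chi$ is therefore the restriction of a character of the subgroup $\pi_1(X\times_{X'}X'')$ of $\pi_1(X)$. So it vanishes on $N$.
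\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)] Condition (i) implies (ii) by Proposition \ref{homog}, and it implies (iii) by Theorem \ref{groups} $b)$. Condition (ii) implies (iv) by (\ref{ext}). If (i) fails, then $X'$ has positive dimension. By Lemma \ref{qa}, applied to $X'$ and to its connected covers, the quotient $\pi_1(X')$ of $\pi_1(X)$ is not topologically finitely generated and has no open commutative subgroup. So (iii) and (iv) fail too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{centre}] For $H=1$ we have $H'=G\ant$, and $X'=G/G\ant$ is affine. The group $G\ant$ is semi-abelian (\cite{aa}, Proposition 2.2), so $\pi_1(G\ant)=\Tate(G\ant)$ by Theorem \ref{groups} $b)$. Theorem \ref{structure} gives the exact sequence
$$
1\to\Tate(G\ant)\to\pi_1(G)\to\pi_1(G/G\ant)\to1 .
$$
By Theorem \ref{kunneth}, multiplication induces a homomorphism $\pi_1(G\ant)\times\pi_1(G)\to\pi_1(G)$ that extends the natural maps on the two factors. So $\Tate(G\ant)$ is central. It is the whole centre by Lemma \ref{qa}. The last assertion is Theorem \ref{main} $b)$ for $X=G$.
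\end{proof}

\end{document}
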